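\documentclass[a4paper,12pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[round]{natbib}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\ACA}{\mathrm{ACA}_0}
\newcommand{\CAZ}{\Pi^1_1\text{-}\mathrm{CA}_0}
\newcommand{\CA}{\Pi^1_1\text{-}\mathrm{CA}}
\newcommand{\BI}{\Pi^1_2\text{-}\mathrm{BI}}
\newcommand{\IND}[1]{\Pi^1_{#1}\text{-}\mathrm{IND}}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\title{A simpler proof of the upper bound on the graph minor theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
\citet{KR} showed that the graph minor and immersion theorems follow from $\Pi^1_1$-comprehension, $\Pi^1_2$-bar induction and $\Pi^1_3$-induction. Starting, as they do, from the combinatorial arguments of Robertson and Seymour, we give a shorter proof in which one lemma supplies all the minimal counterexamples. For the graph minor theorem, $\Pi^1_3$-induction turns out to be unnecessary.
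\end{abstract}

\section{Introduction}

The graph minor theorem is a statement about finite graphs whose proof requires strong axioms about infinite sets. \citet{FRS} showed that its restriction to bounded tree-width is equivalent to Friedman's extension of Kruskal's theorem, and hence unprovable in $\CAZ$. An upper bound came three decades later. \citet{Kro} and \citet{KR} went through the Graph Minors series and concluded that the graph minor theorem, the immersion theorem and their labelled versions are provable in $\CAZ+\BI+\IND3$. We know of no other proof of this bound.

The main logical obstacle is that Robertson and Seymour choose a counterexample whose well-quasi-orders of labels are as small as possible. This is an induction over sets, whereas bar induction runs over numbers. Krombholz and Rathjen bridge the gap in several steps. They inspect the proofs to see which initial ideals occur, code these by finite sets under the Smyth order, define a second order on sequences of codes, prove it well-founded by K\"onig's lemma, and translate two induction schemes into the two orders. Three further inductions take care of numerical parameters.

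The simplification in this paper is that the ideals need not be coded. It is enough to bound them from above, and a finite bad sequence is such a bound. Taking a least bound handles arbitrary ideals, refinements and numbers at once (Lemma~\ref{least}). The ingredients are classical: measuring a well-quasi-order by what is left after a bad sequence goes back to \citet{dJP}, and the order we put on the bounds is the multiset order of \citet{DM}. We also observe that, by a theorem of \citet{JS}, the quantifier complexity of the ordinary inductions in the series need not be computed.

We do not reprove the graph theory, nor do we repeat Krombholz's check that it can be expressed in second order arithmetic. What we take over is stated as Proposition~\ref{input}. The two strong steps, namely the minimal bad sequence argument and the choice of minimal counterexamples, are proved here in full, without any of the lemmas of \citet{KR}.

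\section{Theorems and reductions of the Graph Minors series}

Graphs and hypergraphs are finite, and quasi-orders are countable. A finite or infinite sequence $q_0,q_1,\ldots$ in a quasi-order is \emph{bad} if there are no $i<j$ with $q_i\leq q_j$. A \emph{well-quasi-order}, or wqo, is a quasi-order without infinite bad sequences.

Three ways for $H$ to be contained in $G$ will occur. Each is witnessed by a map $f$ on the vertices and edges of $H$.
\begin{itemize}
\item For a \emph{minor}, $f$ sends vertices to disjoint connected subgraphs and edges to distinct edges, so that $f(e)$ joins $f(u)$ to $f(v)$ if $e$ joins $u$ to $v$.
\item For an \emph{immersion}, $f$ sends vertices to distinct vertices and edges to edge-disjoint paths, subject to the same condition.
\item For a \emph{collapse} of hypergraphs, $f$ sends vertices to disjoint connected vertex sets and edges to distinct edges, so that $f(e)$ meets $f(v)$ if $v$ is an end of $e$. Here two vertices of $G$ count as adjacent if they share an edge.
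\end{itemize}
If there are labels from a quasi-order, the label of $x$ must be at most that of $f(x)$. When a vertex $x$ is sent to several vertices, this is required for one of them.

\begin{theorem}[Graph minor theorem, \citealp{GM20}]\label{gmt}
Graphs are well-quasi-ordered by the minor relation.
\end{theorem}

\begin{theorem}[\citealp{GM23}]\label{labelled}
With labels from any wqo, the following are well-quasi-ordered: vertex-labelled graphs under immersion, vertex- and edge-labelled graphs under the minor relation, and edge-labelled hypergraphs under collapse.
\end{theorem}

The immersion theorem is the first assertion of Theorem~\ref{labelled} for a single label.

For subsystems of second order arithmetic we follow \citet{Sim09}. In particular, $\CA$ is $\CAZ$ with induction on $\N$ for all formulas. We use $\BI$ in its contrapositive form: if a $\Sigma^1_2$-formula holds of some element of a well-order, then it holds of a least one. The induction scheme $\IND{n}$ is equivalent to $\Sigma^1_n$-induction, by counting backwards from a failure. Formulas may contain set parameters. The result to be proved is the following.

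\begin{theorem}\label{main}
\leavevmode
\begin{enumerate}[a)]
\item $\CAZ+\BI$ proves Theorem~\ref{gmt}.
\item $\CAZ+\BI+\IND3$ proves Theorem~\ref{labelled}.
\end{enumerate}
\end{theorem}

\citet{KR} obtain both parts with the theory in b). To say what our proof uses, we describe the shape of Robertson and Seymour's argument.

Graph Minors IV \citeyearpar{GM4} proves a lemma on trees by minimal bad sequences; it is Lemma~\ref{tree} below. Graph Minors XVIII \citeyearpar{GM18} builds on it to pass from the pieces of a tree-decomposition to the whole. Graph Minors XIX \citeyearpar{GM19} and XXIII \citeyearpar{GM23} then apply this tool to refute a minimal counterexample.

Minimality can be expressed in both papers by a single relation. An \emph{ideal} of a wqo is a downward closed subset with the induced order, and a \emph{list} is a finite sequence of wqos. For lists $P'$ and $P$, write $P'\preceq P$ if, up to permuting entries and passing to isomorphic copies,
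\begin{quote}
$P'$ arises from $P$ by replacing some entries, each by finitely many (possibly zero) of its proper ideals.
\end{quote}
Write $P'\prec P$ if this can be done with at least one entry replaced. Both relations are $\Sigma^1_1$. As a proper ideal of an ideal is a proper ideal, $\preceq$ is transitive, and $P''\prec P'\preceq P$ implies $P''\prec P$.

The refinement relation of Graph Minors XIX is contained in $\prec$. So is the proper ideal relation, on lists with one entry, and so is the order of $\N$, if $n$ is identified with the list of $n$ empty wqos. We may therefore regard all the parameters in the next paragraph as lists.

A \emph{surface counterexample} is a colour scheme in the sense of Graph Minors XIX, together with an infinite bad sequence of labelled hypergraphs drawn according to it. It has a fixed number of parameters. These are numbers describing the surface and its boundary, the wqos labelling the inner edges, and the list of wqos used along the boundary. A \emph{hypergraph counterexample} is a shadow in the sense of Graph Minors XXIII, together with an infinite bad sequence that it limits. Its parameters are a wqo, a number $m$, then $m$ further wqos, and finally a fixed number of finite sets, which we record by their sizes. Thus the number $\ell(m)$ of its parameters increases with $m$.

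Let $p_0(X),p_1(X),\ldots$ be the parameters of $X$ in order of priority, padded with empty lists and included in the code of $X$. Put
\begin{align*}
Y\preceq_k X\ &:\Leftrightarrow\ p_j(Y)\preceq p_j(X)\text{ for all }j<k,\\
Y\prec_k X\ &:\Leftrightarrow\ Y\preceq_i X\text{ and }p_i(Y)\prec p_i(X)\text{ for some }i<k.
\end{align*}
We read these as $\Sigma^1_1$-formulas, the finitely many witnesses being coded into one set. Only two features of the above definitions will matter.
\begin{enumerate}[(i)]
\item Being a counterexample is $\Pi^1_1$. Apart from the requirement that the labels come from wqos, it is arithmetical.
\item Counterexamples are compared lexicographically. That is, ``$Y$ is smaller than $X$'' is a $\Sigma^1_1$-condition which implies $Y\prec_k X$, where $k$ is the number of parameters of $X$.
\end{enumerate}

\begin{proposition}[The reductions of Robertson and Seymour]\label{input}
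In $\CA$, the lemma on trees implies the following.
\begin{enumerate}[(R1)]
\item For every surface counterexample there is a smaller one.
\item If there is no surface counterexample, then Theorem~\ref{gmt} holds.
\item If there is no surface counterexample, then for every hypergraph counterexample there is a smaller one.
\item If there is no counterexample of either kind, then Theorem~\ref{labelled} holds.
\end{enumerate}
\end{proposition}

This proposition is quoted. Statement (R1) is proved in Graph Minors XIX, (R2) in Graph Minors XIX and XX, and (R3) and (R4) in Graph Minors XXIII, each on the basis of the preceding papers. For the formalization see \citet{Kro}. We need only a weak form of his findings, since the proposition allows ordinary inductions of any complexity and says nothing about which ideals occur. It also does not assert that minimal counterexamples exist.

\section{Minimality arguments in the Graph Minors series}

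We begin with the lemma on trees. Let $T_0,T_1,\ldots$ be disjoint finite rooted trees, let $n\in\N$, and let every vertex $v$ other than a root have a label $\lambda(v)\leq n$. One may think of it as the label of the edge from $v$ to its parent. A labelled vertex $v$ \emph{precedes} a proper descendant $w$ if $\lambda(v)=\lambda(w)$ and no vertex between them has a smaller label. Let $R$ be a relation on the vertices such that, whenever $u$ lies in an earlier tree than $w$,
\begin{equation}\label{gap}
\text{if $uRw$ and $v$ precedes $w$, then $uRv$.}
\end{equation}
Call an infinite sequence $x$ of vertices \emph{$R$-bad} if its terms lie in trees of strictly increasing index and there are no $i<j$ with $x_iRx_j$. Call a set \emph{rich} if it contains no $R$-bad sequence. By the pigeonhole principle, the union of two rich sets is rich.

The following lemma is from Graph Minors IV. Our proof applies the argument of \citet{NW} once for each label, as in Friedman's proof of the extended Kruskal theorem \citep{Sim85}. That $\IND2$ suffices for Friedman's theorem is noted by \citet{Fre}.

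\begin{lemma}[Lemma on trees; $\CAZ+\IND2$]\label{tree}
If there is an $R$-bad sequence, then there is one such that the children of its terms form a rich set.
\end{lemma}

\begin{proof}
For an $R$-bad sequence $x$, let $A_k(x)$ consist of the proper descendants $w$ of terms $x_i$ such that all vertices strictly between $x_i$ and $w$ have label at least $k$. Let
\[D_k(x)=\{w\in A_k(x):\lambda(w)<k\}.\]
Then $D_0(x)$ is empty, and $D_{n+1}(x)$ is the set of children of the terms of $x$. So it suffices to prove, by induction on $k$, the $\Sigma^1_2$-statement that $D_k(x)$ is rich for some $R$-bad $x$.

Given such an $x$, let $U=\{w\in A_k(x):\lambda(w)=k\}$. If $U$ is rich, then so is $D_{k+1}(x)\subseteq D_k(x)\cup U$. Otherwise, use $\Pi^1_1$-comprehension to form the set of finite initial segments of $R$-bad sequences in $U$. Choose $y_0,y_1,\ldots$ in turn so that $\langle y_0,\ldots,y_i\rangle$ is in this set and $y_i$ has as few descendants as possible. Then $y$ is $R$-bad. Let $U'$ be the set of those $w\in U$ that are proper descendants of some $y_i$. By the definition of $U$, this $y_i$ precedes $w$.

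Suppose that $z$ is an $R$-bad sequence in $U'$, with $z_0$ a descendant of $y_i$. Every $z_b$ is preceded by some $y_c$ with $c\geq i$. For $a<i$ we cannot have $y_aRz_b$, since \eqref{gap} would give $y_aRy_c$. Hence $y_0,\ldots,y_{i-1},z_0,z_1,\ldots$ is an $R$-bad sequence in $U$, contrary to the choice of $y_i$. So $U'$ is rich.

Finally $A_{k+1}(y)\subseteq A_k(x)$, because the terms of $y$ lie in $U$. Therefore $D_{k+1}(y)\subseteq D_k(x)\cup U'$, and $D_{k+1}(y)$ is rich.
\end{proof}

For the minimal counterexamples we need two standard facts, both provable in $\ACA$. First, a tree of finite sequences without an infinite path is well-ordered by its Kleene--Brouwer order, in which a proper extension of $s$ is smaller than $s$ \citep[Lemma V.1.3]{Sim09}. Second, if $B$ is a well-order, then so is the set $\omega^B$ of finite non-increasing sequences in $B$, ordered lexicographically with proper initial segments counted as smaller \citep[see][]{Hir}.\footnote{Suppose $\sigma_0>\sigma_1>\cdots$ in $\omega^B$. By arithmetical induction on $k$, the term $\sigma_i(k)$ exists and has a constant value $b_k$ for all large $i$: once the earlier terms have settled, no $\sigma_i$ can end with them, and the next term can only decrease. The $b_k$ are non-increasing, hence constant from some $k$ on. A $\sigma_i$ of length $l$ that begins with $b_0,\ldots,b_k$ is then smaller than a later $\sigma_j$ that begins with $b_0,\ldots,b_l$, a contradiction.}

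\begin{lemma}[$\ACA+\BI$]\label{least}
Every nonempty $\Sigma^1_2$-class $\C$ of lists has a $\prec$-minimal member.
\end{lemma}

\begin{proof}
Fix a list in $\C$, and let the wqo $Q$ be the disjoint union of its entries. Let $B$ be the tree of finite bad sequences in $Q$, with its Kleene--Brouwer order. For $s\in B$ put
\[Q_s=\{q\in Q: s^\frown q\in B\}.\]
Say that $\langle s_1,\ldots,s_r\rangle\in\omega^B$ \emph{bounds} a list if its entries can be enumerated as $P_1,\ldots,P_r$ so that each $P_i$ is isomorphic to a suborder of $Q_{s_i}$. The formula ``$\sigma$ bounds some member of $\C$'' is $\Sigma^1_2$. It holds of some $\sigma$, because the list we fixed is bounded by a sequence of copies of $\langle\rangle$. Let $\sigma=\langle s_1,\ldots,s_r\rangle$ be least with this property, and let it bound $P\in\C$. We identify each $P_i$ with its copy in $Q_{s_i}$.

If $I$ is a proper ideal of $P_i$, pick $q\in P_i\setminus I$. No element of $I$ is $\geq q$, so
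\[I\subseteq Q_{s_i{}^\frown q}\qquad\text{and}\qquad s_i{}^\frown q<s_i.\]
Thus any $P'\prec P$ has a bound $\sigma'$ that is obtained from $\sigma$ by replacing one or more terms, each by finitely many smaller ones, and sorting. The largest replaced term occurs less often in $\sigma'$ than in $\sigma$, and the terms above it are unchanged. Hence $\sigma'<\sigma$, and so $P'\notin\C$.
\end{proof}

\citet{KR} leave open whether bar induction implies induction over all ideals of a wqo. It does: given a $\Pi^1_2$-formula, apply Lemma~\ref{least} to the class of ideals at which it fails. Several parameters are handled by using the lemma repeatedly.

\begin{lemma}\label{lex}
Let $\C$ be a nonempty $\Sigma^1_2$-class of sets $X$ that come with lists $p_0(X),p_1(X),\ldots$ as above. Then $\C$ has a $\prec_k$-minimal member. This is provable in $\ACA+\BI$ for each fixed $k$, and in $\ACA+\BI+\IND3$ with $k$ as a variable.
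\end{lemma}

\begin{proof}
Every member is $\prec_0$-minimal. Let $X$ be $\prec_k$-minimal. By Lemma~\ref{least}, among the $Y\in\C$ with $Y\preceq_kX$ there is one for which $p_k(Y)$ is $\prec$-minimal. Suppose that $Z\in\C$ and $Z\prec_{k+1}Y$. If the strict decrease occurs before place $k$, then $Z\prec_kX$. If it occurs at place $k$, then $Z\preceq_kX$ and $p_k(Z)\prec p_k(Y)$. Both are impossible, so $Y$ is $\prec_{k+1}$-minimal.

For fixed $k$, repeat this step $k$ times. For variable $k$, use induction, noting that the assertion is $\Sigma^1_3$.
\end{proof}

It remains to dispose of the ordinary inductions allowed in Proposition~\ref{input}. \citet{JS} show that $\ACA+\BI$ proves $\omega$-model reflection for $\Pi^1_3$-formulas: any true such formula holds in a countable coded $\omega$-model of $\ACA$ that contains its parameters. This has the following routine consequence.

\begin{lemma}\label{reflect}
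Every $\Pi^1_3$-sentence provable in $\CA$ is provable in $\CAZ+\BI$.
\end{lemma}

\begin{proof}
Over $\ACA$, $\Pi^1_1$-comprehension is equivalent to a $\Pi^1_3$-sentence $\eta$, which says that for all trees $S_0,S_1,\ldots$ there are functions $f_0,f_1,\ldots$ such that $f_i$ is a path through $S_i$ whenever $S_i$ has a path. Let $\CA$ prove $\forall X\,\theta(X)$, where $\theta$ is $\Sigma^1_2$, and argue in $\CAZ+\BI$. If $\theta(X)$ fails, then $\eta\land\lnot\theta(X)$ holds in a countable coded $\omega$-model $M\ni X$ of $\ACA$. Each induction axiom holds in $M$, since its relativization to $M$ is arithmetical. So $M$ satisfies the axioms used in the given proof, and hence $\theta(X)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{input} and Lemma~\ref{tree}, statements (R1)--(R4) are provable in $\CA$. They are $\Pi^1_3$, by (i) and (ii) and because Theorems~\ref{gmt} and~\ref{labelled} are at most $\Pi^1_2$. By Lemma~\ref{reflect} they are provable in $\CAZ+\BI$.

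a) Let $k$ be the fixed number of parameters of a surface counterexample. If there were such a counterexample, Lemma~\ref{lex} would give a $\prec_k$-minimal one, contradicting (R1) and (ii). So there is none, and (R2) yields Theorem~\ref{gmt}.

b) Suppose that there is a hypergraph counterexample. Take a $\prec_2$-minimal one $X$, and let $m=p_1(X)$. By Lemma~\ref{lex} with variable $k$, there is a $Y$ that is $\prec_{\ell(m)}$-minimal among the hypergraph counterexamples $Y\preceq_2X$. It has at most $\ell(m)$ parameters. As there is no surface counterexample, (R3) and (ii) give a hypergraph counterexample $Z\prec_{\ell(m)}Y$. If the strict decrease occurs in one of the first two places, then $Z\prec_2X$, contrary to the choice of $X$. Otherwise $Z\preceq_2X$, contrary to the choice of $Y$. So there is no counterexample of either kind, and (R4) yields Theorem~\ref{labelled}.
\end{proof}

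\section{Possible upper bound improvements}

\citet{KR} report the following proof-theoretic ordinals from unpublished work, which we have not used:
\begin{enumerate}[a)]
\item $|\CAZ+\BI|=\psi_0(\Omega_\omega^{\omega})$,
\item $|\CAZ+\BI+\IND3|=\psi_0(\Omega_\omega^{\omega^\omega})$.
\end{enumerate}
Given these values, Theorem~\ref{main} recovers their ordinal bound b) for the immersion theorem and lowers the bound for the graph minor theorem to a).

Our only use of $\IND3$ was to repeat Lemma~\ref{least} a variable number of times, for the $m$ further wqos of a hypergraph counterexample. Treating these wqos as one list does not help, because the lexicographic order permits the later ones to grow arbitrarily when an earlier one shrinks. We do not know whether the immersion theorem is provable in $\CAZ+\BI$.

\begin{thebibliography}{99}

\bibitem[de Jongh and Parikh(1977)]{dJP}
D.~H.~J. de Jongh and R.~Parikh (1977). Well-partial orderings and hierarchies. \emph{Indag. Math.} 39, 195--207.

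\bibitem[Dershowitz and Manna(1979)]{DM}
N.~Dershowitz and Z.~Manna (1979). Proving termination with multiset orderings. \emph{Comm. ACM} 22, 465--476.

\bibitem[Freund(2020)]{Fre}
A.~Freund (2020). From Kruskal's theorem to Friedman's gap condition. \emph{Math. Structures Comput. Sci.} 30. arXiv:2003.02714.

\bibitem[Friedman, Robertson and Seymour(1987)]{FRS}
H.~Friedman, N.~Robertson and P.~Seymour (1987). The metamathematics of the graph minor theorem. In \emph{Logic and Combinatorics}, Contemp. Math. 65, 229--261.

\bibitem[Hirst(1994)]{Hir}
J.~L. Hirst (1994). Reverse mathematics and ordinal exponentiation. \emph{Ann. Pure Appl. Logic} 66, 1--18.

\bibitem[J\"ager and Strahm(1999)]{JS}
G.~J\"ager and T.~Strahm (1999). Bar induction and $\omega$ model reflection. \emph{Ann. Pure Appl. Logic} 97, 221--230.

\bibitem[Krombholz(2018)]{Kro}
M.~Krombholz (2018). \emph{Proof Theory of Graph Minors and Tree Embeddings}. PhD thesis, University of Leeds.

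\bibitem[Krombholz and Rathjen(2020)]{KR}
M.~Krombholz and M.~Rathjen (2020). Upper bounds on the graph minor theorem. In \emph{Well-Quasi Orders in Computation, Logic, Language and Reasoning}, Trends in Logic 53, Springer, 145--159. arXiv:1907.00412.

\bibitem[Nash-Williams(1963)]{NW}
C.~St.~J.~A. Nash-Williams (1963). On well-quasi-ordering finite trees. \emph{Proc. Cambridge Philos. Soc.} 59, 833--835.

\bibitem[Robertson and Seymour(1990)]{GM4}
N.~Robertson and P.~Seymour (1990). Graph Minors IV. Tree-width and well-quasi-ordering. \emph{J. Combin. Theory Ser. B} 48, 227--254.

\bibitem[Robertson and Seymour(2003)]{GM18}
N.~Robertson and P.~Seymour (2003). Graph Minors XVIII. Tree-decompositions and well-quasi-ordering. \emph{J. Combin. Theory Ser. B} 89, 77--108.

\bibitem[Robertson and Seymour(2004a)]{GM19}
N.~Robertson and P.~Seymour (2004a). Graph Minors XIX. Well-quasi-ordering on a surface. \emph{J. Combin. Theory Ser. B} 90, 325--385.

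\bibitem[Robertson and Seymour(2004b)]{GM20}
N.~Robertson and P.~Seymour (2004b). Graph Minors XX. Wagner's conjecture. \emph{J. Combin. Theory Ser. B} 92, 325--357.

\bibitem[Robertson and Seymour(2010)]{GM23}
N.~Robertson and P.~Seymour (2010). Graph Minors XXIII. Nash-Williams' immersion conjecture. \emph{J. Combin. Theory Ser. B} 100, 181--205.

\bibitem[Simpson(1985)]{Sim85}
S.~G. Simpson (1985). Nonprovability of certain combinatorial properties of finite trees. In \emph{Harvey Friedman's Research on the Foundations of Mathematics}, North-Holland, 87--117.

\bibitem[Simpson(2009)]{Sim09}
S.~G. Simpson (2009). \emph{Subsystems of Second Order Arithmetic}, 2nd edition. Cambridge University Press.

\end{thebibliography}

\end{document}
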